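# Decoupling fields for BSDEs with continuous generators: two dichotomies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of BSDEs with jumps whose data are functions of a Markov process $X$ and whose generator is merely continuous. For two classes of processes we determine exactly when every such system has a solution $Y_t=u(t,X_t)$. For processes that are irreducible on the leaves of a partition of the state space, this happens if and only if the leaves are the level sets of a Borel function. For real Lévy processes with purely atomic Lévy measure, it happens if and only if the process has densities or moves on a lattice. When $u$ exists, we identify $(Z,U)$ from $u$ with no regularity assumption. In the opposite case, the failure already occurs for two equations, with any prescribed non-Osgood modulus of continuity.

## 1 Introduction

We are concerned with the system
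$$Y_s=g(X_T)+\int_s^T f(r,X_r,Y_r,Z_r,U_r)\,dr-\int_s^T Z_r\,dW_r-\int_{]s,T]\times\mathbb R}U_r(e)\,\tilde\mu(dr\,de),\tag{1.1}$$
where $X$ is a possibly degenerate jump-diffusion and $f$ is continuous in $(Y,Z,U)$ with linear growth. A Borel function $u$ such that $u(t,X_t)$ solves (1.1) from every starting point is called a *decoupling field*. We say that $X$ has the *Peano property* if every such system has one.

Bandini and Russo [1, 2] assume that $Y_t=u(t,X_t)$ and identify $(Z,U)$ when $u$ has some regularity, with feedback controls and hedging in view. For Lipschitz generators the existence of $u$ follows from uniqueness, see [3, 4, 7, 8]. The systems describing Nash equilibria, however, typically have generators that are only continuous, and neither uniqueness nor comparison is available.

For such systems Hamadène, Lepeltier and Peng [10] constructed Markovian solutions under an $L^2$-domination condition: the transition laws of $X$ must have square integrable densities with respect to one reference family. Later work keeps a domination condition [11, 12] or uniform ellipticity [27]. We know of no published result saying whether a condition of this kind is necessary.

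We prove two exact characterizations.

**(A)** Suppose that $X$ stays in the leaf of its starting point, and that all transition laws within a leaf are equivalent. Then $X$ has the Peano property if and only if the leaves are the level sets of a Borel function (Theorem 3.1). For a bracket generating diffusion along a foliation, this means that all leaves are locally closed.

**(B)** A square integrable real Lévy process with purely atomic Lévy measure has the Peano property if and only if it has a density at every positive time or, up to a drift, moves on a lattice. The property also fails for every square integrable Lévy process of infinite activity whose law is singular at some time (Theorem 4.3).

For example, it fails for the linear diffusion $(e^{iW_t}x_1,e^{i\sqrt2W_t}x_2)$, and for $N^1+\sqrt2N^2$ with independent Poisson processes $N^1,N^2$. In case (A) a solution of the form $w(X_0,t,X_t)$ always exists, so what fails is only the possibility of forgetting $X_0$.

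The positive parts follow from Theorem 3.2, which combines the compactness argument of [10] with Tonelli's delay scheme and a measurable selection. The main work is the general non-existence criterion, Theorem 3.3. We build a generator that forces every Markovian solution to solve, approximately, a version of Tsirelson's equation [26] whose noise consists of almost invariant functions of the state, in the sense of [17]. To make this work for all solutions we regularize with entropic means, using a logarithmic estimate in the spirit of Moser [22].

The closest precedent for (A) is due to Hellman and Levy [14, 15], following Simon [24]. They relate measurable equilibria of purely atomic games to smoothness of a countable equivalence relation. Equivariant Borel solvability of linear PDEs is studied in [25].

We give applications to:

1. degenerate diffusions;
2. Lévy processes, including a scalar counterexample for compound Poisson processes started from a point;
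3. two-player games that satisfy the Isaacs condition and have no Markov equilibrium.

Section 2 sets out the notation and the hypotheses, with technical results proved in the Appendix. Section 3 contains the general theorems and Section 4 the applications.

## 2 Notations and preliminaries

### 2.1 The forward and backward equations

Fix $T>0$. Let $W$ be a $d'$-dimensional Brownian motion, and $\mu$ an independent Poisson random measure on $\mathbb R_+\times\mathbb R$ with compensator $dt\,\nu(de)$. We write $\tilde\mu$ for the compensated measure. The $\mathbb R^d$-valued process $X$ solves
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+\int\gamma(X_{t-},e)\,\tilde\mu(dt\,de),$$
where $b$, $\sigma$ and $x\mapsto\gamma(x,\cdot)\in L^2(\nu)$ are Lipschitz. Its transition function is $P_t$, and $X^{t,x}$ is the solution started from $x$ at time $t$.

Initial laws $\pi$ always have a second moment. The filtration is generated by $W$, $\mu$ and an independent $\sigma$-field $\mathcal F_0$ carrying $X_0$. Unless otherwise stated, "a.e." refers to $dt\otimes d\mathbb P$. We write $\varphi(X)$ for the process $\varphi(t,X_t)$.

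Let $H=\mathbb R^{d'}\times L^2(\nu)$. For $h=(z,k)\in H$, set $N_t(h)=z\cdot W_t+\int_0^t\!\int k\,d\tilde\mu$. We put $V=(Z,U)$ and write $\int V\,dN$ for the sum of the two stochastic integrals in (1.1).

**Definition 2.1.** Data $(g,f)$ with values in $\mathbb R^q$ are *admissible* if they are Borel, $f$ is continuous in $(y,v)\in\mathbb R^q\times H^q$, and
$$|g(x)|+|f(t,x,y,v)|\le K(1+|x|+|y|+|v|).$$
Solutions $(Y,V)$ are required to be square integrable.

- A solution under an initial law $\pi$ is *Markovian* if $Y=u(X)$ a.e. for some Borel $u$.
- A *decoupling field* is a Borel $u$ of linear growth such that, for every $(t,x)$, equation (1.1) along $X^{t,x}$ has a solution with $Y_s=u(s,X^{t,x}_s)$ a.s. for each $s$.
- $X$ has the *Peano property* if all admissible data, for every $q$, have a decoupling field.

A *modulus* is a continuous concave nondecreasing function $\omega$ on $\mathbb R_+$ that vanishes exactly at $0$. It is *non-Osgood* if $\int_0^1dr/\omega(r)<\infty$; an example is $r^\alpha$ with $0<\alpha<1$.

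We say that $X$ is *obstructed under $\pi$* if, for every non-Osgood $\omega$, there is a bounded continuous $f:[0,T]\times\mathbb R^d\times\mathbb R^2\to\mathbb R^2$ with
$$|f(t,x,y)-f(t,x',y')|\le|x-x'|+\omega(|y-y'|)\tag{2.1}$$
such that (1.1) with $g=0$ has no Markovian solution under $\pi$. On $\mathbb R^2$ we use the maximum norm.

For a Borel $u$ of linear growth, define $D_ju(s,x)\in H^q$ by
$$D_ju(s,x)h=j\,\mathbb E\big[u(s+\tfrac1j,X^{s,x}_{s+1/j})\,(N_{s+1/j}(h)-N_s(h))\big].$$
These are the quotients used in time discretization [6]. Set $Du=\lim_jD_ju$ where the limit exists, and $Du=0$ elsewhere. The following identification result is proved in Appendix A.

**Proposition 2.2.** Suppose that $dY=-F\,ds+V\,dN$ on $[t,T]$ with $F,V$ square integrable, and that $Y_s=u(s,X_s)$ a.s. for each $s$. Then $V=Du(X)$ a.e.

By this proposition, the Markov property and martingale representation, a decoupling field yields a Markovian solution under every initial law. Hence an obstructed process does not have the Peano property.

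### 2.2 Entropic means

For each compact interval $J\subset\,]0,T[$, fix a smooth probability density $\kappa_J\le2/|J|$ supported in $J$. For a process $\xi$, set $\|\xi\|_J=\int\kappa_J(t)\,\mathbb E|\xi_t|\,dt$. We write $J<J'$ if $\max J<\min J'$.

For Borel $\varphi:J\times\mathbb R^d\to[0,1]$, $\lambda\ne0$ and $t\le\min J$, define
$$\mathcal E_J^\lambda\varphi(t,x)=\frac1\lambda\log\int\kappa_J(s)\,P_{s-t}\big[e^{\lambda\varphi(s,\cdot)}\big](x)\,ds\in[0,1].$$
This operator does not increase uniform distances.

For $[0,1]$-valued functions $a,a'$ on any probability space,
$$\frac1\lambda\log\int e^{\lambda a}-\frac1\lambda\log\int e^{\lambda a'}\le e^{|\lambda|}\int(a-a')^+.\tag{2.2}$$
To see this, replace $a$ by $a\vee a'$ and apply the mean value theorem. Applying (2.2) conditionally on $\mathcal F_t$, we get, for every measurable family $(\psi_s)$ of $\mathcal F_0$-measurable variables in $[0,1]$,
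$$\mathbb E\Big|\mathcal E_J^\lambda\varphi(t,X_t)-\frac1\lambda\log\int\kappa_J(s)e^{\lambda\psi_s}ds\Big|\le e^{|\lambda|}\,\|\varphi(X)-\psi\|_J.\tag{2.3}$$

### 2.3 Three hypotheses on the forward process

Write $x\sim x'$ if $P_1(x,\cdot)$ and $P_1(x',\cdot)$ are equivalent measures. This is a Borel equivalence relation, and we call its classes $[x]$ *leaves*. It is *smooth* if the leaves are the level sets of a real Borel function.

**Hypothesis 2.3.** For all $x$ and $t>0$, the measure $P_t(x,\cdot)$ is equivalent to $P_1(x,\cdot)$ and is carried by $[x]$.

The next hypothesis gives existence. Let $G_{t,x}(ds\,dy)=1_{[t,T]}(s)\,ds\,P_{s-t}(x,dy)$, and let $E$ be a Borel set with $P_t(x,E)=1$ for all $x\in E$ and all $t$.

**Hypothesis 2.4.** There are a Borel map $p$ from $[0,T]\times E$ to a standard Borel space and a Borel family $(m_\theta)$ of probability measures on $[0,T]\times\mathbb R^d$ such that, for all $(t,x)\in[0,T]\times E$ and $s\in[t,T]$,
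$$p(s,X_s^{t,x})=p(t,x)\ \text{ a.s.},\qquad G_{t,x}\ll m_{p(t,x)}.$$

The last hypothesis gives non-existence. For a probability $Q$ on $\mathbb R^d\times\mathbb R^d$ with both marginals equal to $\pi$, set
$$\Delta_t(\varphi)=\int Q(dx_0\,dx_0')\,P_t(x_0,dx)\,P_t(x_0',dx')\,|\varphi(x)-\varphi(x')|,\qquad\Delta=\Delta_0.$$
Jensen's inequality and the triangle inequality give
$$\Delta(P_t\varphi)\le\Delta_t(\varphi),\qquad\mathbb E|\varphi(X_t)-P_t\varphi(X_0)|\le2\Delta_t(\varphi).\tag{2.4}$$

**Hypothesis 2.5.** $X_0$ has law $\pi$, and there is $Q$ as above with the following properties.

(i) Every bounded Borel $\varphi$ with $\Delta(\varphi)=0$ is $\pi$-a.e. constant.

(ii) There are Borel functions $\theta_n(x)$ and $r_n(t,x)$ with values in $[0,1]$ such that $\theta_n(X_0)$ converges in law to the uniform distribution, $\Delta(\theta_n)\to0$, and
$$\mathbb E\int_0^T|r_n(t,X_t)-\theta_n(X_0)|\,dt\to0.$$

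(iii) For all intervals $A<B<C$ and $\delta>0$, there are $\Lambda,\Lambda'>0$ such that, for every Borel $\varphi:C\times\mathbb R^d\to[0,1]$, the function $S=\mathcal E_B^{-\Lambda'}\mathcal E_C^\Lambda\varphi$ satisfies $\int_A\Delta_t(S(t,\cdot))\,dt\le\delta$.

The next three lemmas are proved in Appendix B.

**Lemma 2.6.** Assume Hypothesis 2.5-(i). Let $G(x,s)$ be bounded, Borel, and Lipschitz in $s\in[0,1]$ uniformly in $x$. If $\varphi_n$ are $[0,1]$-valued and $\Delta(\varphi_n)\to0$, then
$$\int G(x,\varphi_n(x))\,\pi(dx)-\iint G(x,\varphi_n(x'))\,\pi(dx)\pi(dx')\to0.$$

**Lemma 2.7.** Let $\zeta=(\zeta_n)$ be independent $\mathcal F_0$-measurable variables, and let $X_0=\iota(\zeta)$ with $\iota$ Borel. Let $z_n$ be a function of $\zeta_n$ that is uniform on $\{0,1\}$. Suppose there are Borel $R_n(t,x)\in\{0,1\}$ such that, a.e., $R_n(t,X_t)=z_n$ for all large $n$.

Obtain $\zeta'$ from $\zeta$ by resampling one coordinate, chosen independently and equal to $n$ with probability $2^{-n}$. Then the law $Q$ of $(\iota(\zeta),\iota(\zeta'))$ satisfies Hypothesis 2.5-(i) and (ii).

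**Lemma 2.8.** Under Hypothesis 2.3, every $Q$ as above that is carried by $\{x\sim x'\}$ satisfies Hypothesis 2.5-(iii).

## 3 Existence and non-existence of decoupling fields

Our first main result is the following dichotomy.

**Theorem 3.1.** Assume Hypothesis 2.3.

(a) If $\sim$ is smooth, then $X$ has the Peano property.

(b) If $\sim$ is not smooth, then Hypothesis 2.5 holds for some compactly supported $\pi$, and $X$ is obstructed under $\pi$.

(c) In both cases, for all admissible data there is a Borel $w$ such that $Y_t=w(X_0,t,X_t)$ solves (1.1) under every initial law.

It rests on two general results.

**Theorem 3.2.** Under Hypothesis 2.4, all admissible data have a decoupling field for starting points in $E$.

**Theorem 3.3.** Under Hypothesis 2.5, $X$ is obstructed under $\pi$. The generators can be chosen to vanish at $t=T$.

*Proof of Theorem 3.1.* (a) Choose a finer Polish topology, with the same Borel sets, in which the function defining the leaves is continuous [18, 13.11]. The leaves are then closed. Fix a complete compatible metric and a countable base.

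Let $B_0(x)=\mathbb R^d$. Let $B_{j+1}(x)$ be the first basic set of positive $P_1(x,\cdot)$-measure that has diameter less than $2^{-j}$ and closure contained in $B_j(x)$. These sets shrink to a point $p(x)$. The map $p$ is Borel and constant on leaves, and $p(x)\in[x]$ because $[x]$ is closed. So Hypothesis 2.4 holds with $E=\mathbb R^d$ and $m_\theta=T^{-1}ds\otimes P_1(\theta,\cdot)$, and Theorem 3.2 applies.

(b) We use the Glimm–Effros dichotomy of [13]. It states that for a non-smooth Borel equivalence relation there is a continuous injection $\iota:\{0,1\}^{\mathbb N}\to\mathbb R^d$ such that $\iota(z)\sim\iota(z')$ if and only if $z$ and $z'$ differ in finitely many places.

Take independent fair bits $\zeta_n=z_n$ and $X_0=\iota(z)$. For each $x$, the set $\{z:\iota(z)\sim x\}$ is countable. By the Lusin–Novikov theorem [18, 18.10], there is a Borel map $R=(R_n)$ such that $\iota(R(x))\sim x$ whenever this set is nonempty.

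Since $X_t\sim\iota(z)$ a.s., we have $R_n(X_t)=z_n$ for all large $n$. The measure $Q$ of Lemma 2.7 is carried by $\{x\sim x'\}$. Lemmas 2.7 and 2.8 give Hypothesis 2.5, and Theorem 3.3 applies.

(c) Apply Theorem 3.2 to the process $(x_0,X)$, whose first coordinate is constant, on $E=\{(x_0,x):x\sim x_0\}$. Take $p=x_0$ and $m_{x_0}=T^{-1}ds\otimes\delta_{x_0}\otimes P_1(x_0,\cdot)$. ∎

### 3.1 Proof of Theorem 3.2

*Step 1: a delayed equation.* For $\delta=1/n$, define backward in time, on intervals of length $\delta$,
$$u_n(t,x)=\mathbb E\Big[g(X_T^{t,x})+\int_{(t+\delta)\wedge T}^TF_n(s,X^{t,x}_s)\,ds\Big],\qquad F_n=f(\cdot,\cdot,u_n,Du_n).\tag{3.1}$$
Along $X=X^{t,x}$, a càdlàg version $Y^n$ of $u_n(X)$ satisfies $dY^n=-\tilde F^n\,ds+V^n\,dN$, where
$$\tilde F^n_s=1_{\{s+\delta\le T\}}\,\mathbb E[F_n(s+\delta,X_{s+\delta})\,|\,\mathcal F_s].$$
Moreover $V^n=Du_n(X)$ by Proposition 2.2. Itô's formula and Jensen's inequality give
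$$e^{\beta t}|u_n(t,x)|^2+\mathbb E\int_t^Te^{\beta s}\Big(\frac\beta2|Y^n|^2+|V^n|^2\Big)ds\le e^{\beta T}\mathbb E|g(X_T)|^2+\frac2\beta\,\mathbb E\int_t^Te^{\beta s}|F_n(X)|^2ds.$$
At each step of the recursion all terms are finite, since $\tilde F^n$ involves only the previous steps. Taking $\beta$ large, we obtain
$$|u_n(t,x)|^2+\int|F_n|^2\,dG_{t,x}\le K'(1+|x|^2),\tag{3.2}$$
with $K'$ independent of $n,t,x$.

*Step 2: a measurable subsequence.* Let $F_n^M$ be $F_n$ truncated componentwise at level $M\in\mathbb N$. Consider the numbers $\int_OF_n^M\,dm_\theta$, with $O$ in a countable algebra generating the Borel sets. As $n$ varies, they form a sequence in a compact metrizable product space, depending on $\theta$ in a Borel way.

We can therefore choose Borel indices $n_1(\theta)<n_2(\theta)<\cdots$ along which they all converge. Indeed, take successively finer finite partitions of that space, and retain each time the first subcell visited infinitely often. Then $F^M_{n_i(\theta)}$ converges weak\* in $L^\infty(m_\theta)$ for every $M$.

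Let $\theta=p(t,x)$. Since $G_{t,x}\ll m_\theta$, the integrals $\int F^M_{n_i(\theta)}\,dG_{t,x}$ converge. By (3.2), the truncation changes (3.1) by $O(1/M)$ and the delay by $O(n^{-1/2})$. Hence the Borel function
$$u(t,x)=\lim_iu_{n_i(p(t,x))}(t,x)$$
is defined on all of $[0,T]\times E$.

*Step 3: passage to the limit.* Fix $(t,x)$. Since $p$ is constant along $X^{t,x}$, a single subsequence serves for all $s$. Along it, $Y^n_s\to u(s,X_s)$ in $L^2$ by (3.2). Itô's formula gives
$$\mathbb E\int_t^T|V^n-V^{n'}|^2ds\le2\,\mathbb E\int_t^T|Y^n-Y^{n'}|\,|\tilde F^n-\tilde F^{n'}|\,ds\to0.$$
So $V^n$ converges to some $V$ in $L^2$. By continuity and linear growth, $F_n(X)\to f(\cdot,X,u(X),V)$ in $L^2$. By continuity of translations in $L^2$, $\tilde F^n$ has the same limit. Passing to the limit in the equation for $Y^n$ gives (1.1). ∎

### 3.2 Proof of Theorem 3.3

We first construct a system that has not even an approximate Markovian solution.

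**Proposition 3.4.** Assume Hypothesis 2.5. There are a continuous $f:[0,T]\times\mathbb R^d\times\mathbb R^2\to\mathbb R^2$, a continuous $M:[0,T]\to[0,1]$ and a positive nonincreasing $\rho$ on $[0,T[$ such that:

1. $0\le f^i\le M(t)$, $M(T)=0$ and $\int_0^TM\le1$;
2. $f^1$ does not depend on $y^1$, and $f^2$ does not depend on $y^2$;
3. $f$ is Lipschitz in $(x,y)$, uniformly on $[0,T']$ for every $T'<T$;
4. no Borel $u$ satisfies
$$\Big|u(t,X_t)-\mathbb E\Big[\int_t^Tf(s,X_s,u(s,X_s))\,ds\,\Big|\,\mathcal F_t\Big]\Big|\le\rho(t)\quad\text{a.e.}\tag{3.3}$$

*Proof.* Fix intervals $J_1<J_2<\cdots$ converging to $T$, and write $A_k=J_{3k-2}$, $B_k=J_{3k-1}$, $C_k=J_{3k}$. Let $(\chi_k)$ be dense, for the norm $\|\cdot\|_1$ of $L^1(\pi)$, among the $[0,1]$-valued functions.

Let $\Phi(s)=2\,\mathrm{dist}(s,\mathbb Z)$. For each $\theta$, the map $s\mapsto\Phi(\theta+s)$ is 2-Lipschitz and preserves Lebesgue measure on $[0,1]$.

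A solution of (3.3) will produce functions $s_k$ with $s_k\approx\Phi(\theta_{n_k}+s_{k+1})$. The $k$-th relation will keep $s_1$ away from $\chi_k$.

*Step 1: parameters.* Set $\delta_1=1$ and $\Psi_0(x,s)=s$. Suppose that $\delta_k$ and $\Psi_{k-1}$ are given, each $\Psi_{k-1}(x,\cdot)$ being a $2^{k-1}$-Lipschitz measure preserving map of $[0,1]$.

By Hypothesis 2.5-(iii), choose $\Lambda_k,\Lambda'_k$ such that, for every $\varphi$,
$$\int\kappa_{A_k}(t)\,\Delta_t\big(\mathcal E_{B_k}^{-\Lambda_k'}\mathcal E_{C_k}^{\Lambda_k}\varphi(t,\cdot)\big)\,dt\le\delta_k.\tag{3.4}$$
Put $\gamma_k=4^{-k}e^{-\Lambda_k-\Lambda_k'}/378$.

By Lemma 2.6 and Hypothesis 2.5-(ii), for each $s$,
$$\int\big|\Psi_{k-1}(x,\Phi(\theta_n(x)+s))-\chi_k(x)\big|\,\pi(dx)\ \longrightarrow\ \int\!\!\int_0^1|v-\chi_k(x)|\,dv\,\pi(dx)\ge\frac14.$$
The convergence is uniform in $s\in[0,1]$, because the left-hand sides are equi-Lipschitz. We can thus choose $n_k$, and a Lipschitz $[0,1]$-valued approximation $\hat r_k$ of $r_{n_k}$, such that
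$$\|\hat r_k(X)-\theta_{n_k}(X_0)\|_{C_k}\le\gamma_k\tag{3.5}$$
and such that the map
$$\Psi_k(x,s)=\Psi_{k-1}\big(x,\Phi(\theta_{n_k}(x)+s)\big)$$
satisfies $\|\Psi_k(\cdot,s)-\chi_k\|_1\ge1/5$ for all $s$.

By Lemma 2.6 again, choose $0<\delta_{k+1}\le\gamma_k$ such that, for $[0,1]$-valued $\varphi$,
$$\Delta(\varphi)\le3\delta_{k+1}\ \Longrightarrow\ \|\Psi_k(\cdot,\varphi(\cdot))-\chi_k\|_1\ge\tfrac16.\tag{3.6}$$

*Step 2: the generator.* Define exponents $\lambda_j$, maps $\Theta_j$ and tolerances $\eta_j$ as follows.

| $j$ | $\lambda_j$ | $\Theta_j(t,x,s)$ | $\eta_j$ |
|---|---|---|---|
| $3k-2$ | $1$ | $s$ | $\delta_k/2$ |
| $3k-1$ | $-\Lambda_k'$ | $s$ | $\delta_k/2$ |
| $3k$ | $\Lambda_k$ | $\Phi(\hat r_k(t,x)+s)$ | $\gamma_k$ |

Choose $K_j$-Lipschitz functions $\ell_j:\mathbb R\to[0,1]$ with $\ell_j(e^{\lambda_js})=s$ on $[0,1]$. Let $i(j)\in\{1,2\}$ have the parity of $j$. For $t\in J_j$, set
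$$f^{i(j)}(t,x,y)=\alpha_j\kappa_{J_j}(t)\exp\Big(\lambda_j\,\Theta_j\big(t,x,\ell_{j+1}(y^{i(j+1)}/\alpha_{j+1})\big)\Big),\qquad f^{i(j+1)}(t,x,y)=0,$$
and $M(t)=\alpha_je^{|\lambda_j|}\kappa_{J_j}(t)$. Outside the intervals $J_j$, set $f=0$ and $M=0$.

Choose the constants $\alpha_j>0$ successively, so small that $M\le2^{-j}$ on $J_j$, $\int M\le1$, and
$$\sum_{l\ge j+2}\alpha_le^{|\lambda_l|}\le\rho_j:=\frac{\alpha_{j+1}\eta_j}{4K_{j+1}}\quad\text{for all }j.$$
Choose $\rho$ positive and nonincreasing with $\rho\le\rho_j$ on $J_j$. Properties 1–3 hold.

Suppose that $u$ satisfies (3.3). On $J_j\times\mathbb R^d$, define
$$\varphi_j=\Theta_j\big(\cdot,\cdot,\ell_{j+1}(u^{i(j+1)}/\alpha_{j+1})\big).$$
For $t\in J_j$, the component $i(j+1)$ of the integral in (3.3) receives contributions only from $J_{j+1},J_{j+3},\dots$. Therefore
$$\Big|u^{i(j+1)}-\alpha_{j+1}\exp\big(\lambda_{j+1}\mathcal E^{\lambda_{j+1}}_{J_{j+1}}\varphi_{j+1}\big)\Big|(t,X_t)\le2\rho_j\quad\text{a.e. on }J_j.$$
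Divide by $\alpha_{j+1}$, then apply $\ell_{j+1}$ and the map $\Theta_j$, which is 2-Lipschitz in $s$. This gives
$$\Big|\varphi_j-\Theta_j\big(\cdot,\cdot,\mathcal E^{\lambda_{j+1}}_{J_{j+1}}\varphi_{j+1}\big)\Big|(t,X_t)\le\eta_j\quad\text{a.e. on }J_j.\tag{3.7}$$

*Step 3: Tsirelson's equation.* Define
$$S_k=\mathcal E_{B_k}^{-\Lambda_k'}\mathcal E_{C_k}^{\Lambda_k}\varphi_{3k},\qquad s_k(x)=\log\int\kappa_{A_k}(t)\exp\big(P_t[S_k(t,\cdot)](x)\big)\,dt\in[0,1].$$
By (2.2), (2.4) and (3.4),
$$\Delta(s_k)\le3\delta_k.\tag{3.8}$$

Relation (3.7), for $j=3k-2$ and $j=3k-1$, shows that $|\varphi_{3k-2}-S_k|(X)\le\delta_k$ a.e. on $A_k$. With (2.4) and (3.4), it follows that $\varphi_{3k-2}(t,X_t)$ is within $3\delta_k$ of $P_t[S_k(t,\cdot)](X_0)$ in the norm $\|\cdot\|_{A_k}$. By (2.3),
$$\mathbb E\big|\mathcal E^1_{A_k}\varphi_{3k-2}(t,X_t)-s_k(X_0)\big|\le9\delta_k,\qquad t\le\min A_k.$$

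Let $\hat s_k=\Phi(\theta_{n_k}+s_{k+1})$. Combining the last bound at level $k+1$ with (3.5), and with (3.7) for $j=3k$, we get
$$\|\varphi_{3k}(X)-\hat s_k(X_0)\|_{C_k}\le\gamma_k+2\gamma_k+18\delta_{k+1}\le21\gamma_k.$$
Two applications of (2.3) give $\|S_k(X)-\hat s_k(X_0)\|_{A_k}\le21e^{\Lambda_k+\Lambda'_k}\gamma_k$. Conditioning on $X_0$ and using (2.2), we obtain
$$\|s_k-\Phi(\theta_{n_k}+s_{k+1})\|_1\le63\,e^{\Lambda_k+\Lambda'_k}\gamma_k=4^{-k}/6.\tag{3.9}$$

*Step 4: contradiction.* By (3.9) and the Lipschitz bound on $\Psi_{k-1}$,
$$\|\Psi_{k-1}(\cdot,s_k)-\Psi_k(\cdot,s_{k+1})\|_1\le2^{-k}/12.$$
Summing, we get $\|s_1-\Psi_k(\cdot,s_{k+1})\|_1\le1/12$ for every $k$. By (3.6) and (3.8), $\|s_1-\chi_k\|_1\ge1/12$ for every $k$. This contradicts the density of $(\chi_k)$. ∎

*Proof of Theorem 3.3.* We rescale the generator of Proposition 3.4. Let $K(t)\ge1$ be a continuous nondecreasing bound, on $[0,T[$, for the Lipschitz constant of $f(t,\cdot,\cdot)$.

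Since $\omega$ is concave and non-Osgood, $\omega(r)/r\to\infty$ as $r\downarrow0$. Choose a continuous nonincreasing $a:[0,T[\,\to\,]0,1]$ such that $2K(t)\le\omega(r)/r$ and $rK(t)\le1$ whenever $r\le a(t)$.

Let $I(r)=\int_0^rds/\omega(s)$ and define $\varepsilon$ by
$$I(\varepsilon(t))=c\int_t^TI(a(s))\,ds.$$
For $c>0$ small, $\varepsilon$ is of class $C^1$ on $[0,T[$, with $0<\varepsilon\le a$ and $0\le-\varepsilon'\le\omega(\varepsilon)/2$.

Put $\bar M(t)=\int_t^TM$ and
$$\tilde f^i(t,x,y)=\varepsilon(t)\,f^i\big(t,x,y/\varepsilon(t)\big)-\varepsilon'(t)\Big(\big(y^i/\varepsilon(t)\big)^+\wedge\bar M(t)\Big).$$
This function tends to zero uniformly as $t\to T$, and it is 1-Lipschitz in $x$. For $r=|y-y'|$,
$$|\tilde f(t,x,y)-\tilde f(t,x,y')|\le\Big(K+\frac{|\varepsilon'|}\varepsilon\Big)(r\wedge\varepsilon)\le\frac{\omega(\varepsilon)}\varepsilon(r\wedge\varepsilon)\le\omega(r).$$
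So (2.1) holds.

Let $\tilde Y$ solve (1.1) with data $(0,\tilde f)$. Since $0\le\tilde f^i\le-(\varepsilon\bar M)'$, we have $0\le\tilde Y^i\le\varepsilon\bar M$, so the truncation in $\tilde f$ is inactive.

Set $Y=\tilde Y/\varepsilon$. Integration by parts shows that $Y+\int_0^\cdot f(s,X_s,Y_s)\,ds$ is a martingale on $[0,T[$. Moreover $|Y_t|\le\bar M(t)\to0$. If $\tilde Y$ were Markovian, $Y$ would give a solution of (3.3) with zero error, which is impossible. ∎

**Remark 3.5.** The condition on $\omega$ is sharp. Let $g$ and $f(t,x,y)$ be bounded, and let $f$ have a modulus $\omega$ in $y$ with $\int_0^1dr/\omega(r)=\infty$. For the functions (3.1), the quantity $a(t)=\sup_{s\ge t,\,x}|u_n-u_{n'}|(s,x)$ satisfies
$$a(t)\le K(1/n+1/n')+\int_t^T\omega(a(s))\,ds.$$
By Bihari's inequality, $u_n$ converges uniformly to a decoupling field, whatever the process $X$.

## 4 Applications

### 4.1 Degenerate diffusions

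Consider the Stratonovich equation
$$dX=A_0(X)\,dt+\sum_{i=1}^{d'}A_i(X)\circ dW^i,$$
with smooth vector fields and Lipschitz Itô coefficients. Assume one of the following:

1. $d'=1$ and $A_0=0$;
2. the Lie algebra generated by $A_1,\dots,A_{d'}$ has constant rank, and at each point its span contains $A_0$.

**Corollary 4.1.** Hypothesis 2.3 holds, and the leaves are the orbits of the group generated by the flows of $A_1,\dots,A_{d'}$. The process $X$ has the Peano property if and only if every leaf is locally closed. Otherwise it is obstructed under some initial law.

*Proof.* In case 1, $P_t(x,\cdot)$ is the image of a Gaussian law under the flow, and the first assertion follows.

In case 2, the orbits are the leaves of a foliation, by the theorems of Frobenius and Chow. The process stays in its leaf, because transversal coordinates are locally constant along it. On a leaf, $(t,x)\mapsto P_t(x,O)$ is a nonnegative solution of the heat equation, and it is smooth by [16]. If it vanishes at one point $(t_0,x_0)$, the strong maximum principle [5] makes it vanish on the whole leaf for $t\le t_0$. By the semigroup property it then vanishes for all $t$. So the transition laws in a leaf have the same null sets.

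By Theorem 3.1, it remains to check the classical fact that smoothness is equivalent to local closedness of the leaves.

Suppose that all leaves are locally closed. Two leaves with the same closure are both open and dense in it, so they coincide. Hence the leaves are separated by the saturations of the sets of a countable base. These saturations are open, so $\sim$ is smooth.

Conversely, suppose that $\sim$ is smooth, and let $F$ be the closure of a leaf $[x]$. The group has a dense orbit in $F$, so every invariant Borel subset of $F$ is meager or comeager [18, 8.46]. By smoothness, some leaf is comeager in $F$. This leaf is $\sigma$-compact, so it has an interior point in $F$, and by homogeneity it is open in $F$. It therefore meets the dense leaf $[x]$, and equals it. ∎

**Example 4.2.** On $\mathbb C^2$, let $X_t=(e^{iW_t}X_0^1,e^{i\sqrt2W_t}X_0^2)$. This process is obstructed under the uniform law $\pi$ on the torus $|x_1|=|x_2|=1$.

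Indeed, take $Q=\pi(dx)P_1(x,dx')$. Hypothesis 2.5-(i) is the ergodicity of the irrational flow, and (iii) is Lemma 2.8. For (ii), take
$$r_n=\theta_n=\frac1{2\pi}\arg\big(x_1^{p_n}x_2^{q_n}\big)\in[0,1[,$$
with nonzero integer pairs $(p_n,q_n)$ such that $p_n+\sqrt2q_n\to0$.

### 4.2 Lévy processes

Let $X=X_0+L$, where $L$ is a square integrable real Lévy process with Lévy measure $\nu$. We call $L$ *lattice* if there are $b'\in\mathbb R$ and $c>0$ with $L_t-b't\in c\mathbb Z$ for all $t$. Our second main result is the following.

**Theorem 4.3.**

(a) If $L$ is lattice, or if $L_t$ has a density for every $t>0$, then $X$ has the Peano property.

(b) $X$ is obstructed under some compactly supported law in each of the following cases:

- $\nu$ is infinite and $L_{t_0}$ has a singular law for some $t_0>0$;
- $\nu$ is finite and purely atomic, $L$ has no Gaussian part, and $L$ is not lattice.

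(c) If $\nu$ is purely atomic, the condition in (a) is necessary and sufficient for the Peano property.

In the next two lemmas we assume one of the cases in (b), with $T\le t_0$ in the first. Then $L$ has no Gaussian part, and $L_t$ is singular for all $t\le T$. Mecke's formula gives the following fact:
$$\text{if $e$ is independent of $L$ and its law is $\ll\nu$, then }\ \mathrm{Law}(L_t+e)\ll\mathrm{Law}(L_t)\text{ for }t>0.\tag{4.1}$$

Call a random variable *attainable* if it has the form $h=e_1+\dots+e_l-\beta$, where the law of $(e_1,\dots,e_l)$ is $\ll\nu^{\otimes l}$ and $\beta$ is a finite, possibly empty, sum of atoms of $\nu$.

**Lemma 4.4.** There are independent attainable variables $h_n$ and fair bits $z_n$ such that $\zeta_n=(z_n,h_n)$ and $X_0=\sum_nz_nh_n$ satisfy the assumptions of Lemma 2.7, with $|X_0|\le1$.

*Proof.* Consider the real numbers that are uniform limits of attainable variables. They form a closed additive semigroup containing $\operatorname{supp}\nu$ and the negatives of the atoms. In both cases of (b), this semigroup contains a half-line $\Sigma$ with endpoint $0$.

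Set $\eta_0=1$, and suppose that $h_1,\dots,h_{n-1}$ and $\eta_{n-1}$ have been chosen. Let $m_n$ be the law of $(t,\sum_{j<n}z_jh_j+L_t)$ under $T^{-1}dt\otimes d\mathbb P$. It is singular by (4.1), so there is a compact Lebesgue-null set $F_n$ with $m_n(F_n)\ge1-2^{-n}$.

By Fubini's theorem, $m_n\{(t,x):(t,x+a)\in F_n\}=0$ for almost every $a$. Choose such an $a_n\in\Sigma$ with $|a_n|\le\eta_{n-1}/4$. Then choose $0<\eta_n\le\eta_{n-1}/4$ with
$$m_n\{(t,x):\operatorname{dist}((t,x+a_n),F_n)\le3\eta_n\}\le2^{-n}.$$
Finally, choose an attainable $h_n$ with $|h_n-a_n|\le\eta_n$.

These choices give $\sum_{j>n}|h_j|\le\eta_n$. Let $R_n$ be the indicator of $\{\operatorname{dist}(\cdot,F_n)>\eta_n\}$. Conditionally on either value of $z_n$, the set $\{R_n(t,X_t)\ne z_n\}$ has normalized measure at most $2^{-n}$. The Borel–Cantelli lemma concludes the proof. ∎

**Lemma 4.5.** The resulting measure $Q$ satisfies Hypothesis 2.5-(iii).

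*Proof.* Put
$$\Gamma^\pm w(x)=\int\big((w(x+e)-w(x))^\pm\big)^2\nu(de),\qquad\Gamma=\Gamma^++\Gamma^-.$$
For bounded Borel $w$, the Clark–Ocone formula on Poisson space [19] states that the martingale $P_{c-t}w(X_t)$, $t\le c$, has the integrand
$$P_{c-t}w(X_{t-}+e)-P_{c-t}w(X_{t-}).$$
By Jensen's inequality this implies the Poincaré inequality
$$\mathbb E|w(X_c)-P_cw(X_0)|^2\le c\,\mathbb E\,\Gamma w(X_c).\tag{4.2}$$

*Step 1: two entropic means make the energy small.* Let $S=\mathcal E_J^\lambda\varphi$ and $S_t=S(t,\cdot)$. Write $\nabla=S_t(X_t+e)-S_t(X_t)$. Itô's formula for the logarithm of the martingale $e^{\lambda S_t(X_t)}$ gives
$$\mathbb E\int_0^{\min J}\!\!\int\big(e^{\lambda\nabla}-1-\lambda\nabla\big)\,\nu(de)\,dt\le|\lambda|.$$
Since $e^a-1-a\ge(a^+)^2/2$, we get
$$\mathbb E\int_0^{\min J}\Gamma^{\operatorname{sign}\lambda}S_t(X_t)\,dt\le2/|\lambda|.\tag{4.3}$$

Now let $S'=\mathcal E_C^\Lambda\varphi$ and $S=\mathcal E_B^{-\Lambda'}S'$. The semigroup commutes with translations, so (2.2), Jensen's inequality and (4.3) give, for $t\in A$,
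$$\mathbb E\,\Gamma^+S_t(X_t)\le e^{2\Lambda'}\int\kappa_B(s)\,\mathbb E\,\Gamma^+S'_s(X_s)\,ds\le\frac{4e^{2\Lambda'}}{|B|\Lambda}.$$
Estimate (4.3) also controls $\Gamma^-S$. Hence
$$\mathbb E\int_A\Gamma S_t(X_t)\,dt\le\frac2{\Lambda'}+\frac{4Te^{2\Lambda'}}{|B|\Lambda}.$$
Choosing first $\Lambda'$ and then $\Lambda$ large, we make this arbitrarily small, uniformly in $\varphi$.

*Step 2: small energy implies small $\Delta_t$.* Let $S^i$ be $[0,1]$-valued functions with $\mathbb E\int_A\Gamma S^i_t(X_t)\,dt\to0$. It remains to show that $\int_A\Delta_t(S^i_t)\,dt\to0$.

The increments $S_t^i(x+e)-S^i_t(x)$ tend to zero in measure, for every probability that is absolutely continuous with respect to $1_A\,dt\,\mathbb P(X_t\in dx)\,\nu(de)$. Suppose that $\mathrm{Law}(\Xi_t)\ll\mathrm{Law}(X_t)$, and that $(e_1,\dots,e_l)$ is independent of $\Xi$ with law $\ll\nu^{\otimes l}$. Using (4.1) at each step of a telescoping sum, we obtain
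$$S^i_t(\Xi_t+e_1+\dots+e_l)-S^i_t(\Xi_t)\to0\quad\text{in measure on }A\times\Omega.\tag{4.4}$$

Fix $n$ and put $\Xi=X-z_nh_n$. The laws of $\Xi_t$ and $\Xi_t+h_n$ are the conditional laws of $X_t$ given $z_n=0$ and $z_n=1$. Apply (4.4) to $\Xi$ with the random jumps that make up $h_n$. Apply it also to $\Xi+h_n$ with the atoms that make up $\beta$. Both chains end at $\Xi+h_n+\beta$, so
$$S_t^i(\Xi_t+h_n)-S_t^i(\Xi_t)\to0\quad\text{in measure}.$$

Thus resampling $\zeta_n$ changes $S^i_t(X_t)$ by a quantity that tends to zero in measure. Averaging over $n$, with $X_0'=\iota(\zeta')$, gives
$$\mathbb E\int_A|S_t^i(X_0+L_t)-S^i_t(X_0'+L_t)|\,dt\to0.$$
Finally, by (4.2),
$$\Delta_t(S_t^i)\le2\big(T\,\mathbb E\,\Gamma S_t^i(X_t)\big)^{1/2}+\mathbb E|S_t^i(X_0+L_t)-S^i_t(X_0'+L_t)|,$$
and the claim follows. ∎

*Proof of Theorem 4.3.* (a) If the densities exist, Hypothesis 2.4 holds with $p$ constant and a measure equivalent to Lebesgue measure. In the lattice case, take $p(t,x)=x-b't$ modulo $c$, and $m_\theta$ proportional to $ds\sum_k2^{-|k|}\delta_{\theta+b's+ck}$. In both cases Theorem 3.2 applies.

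(b) Combine Lemmas 2.7, 4.4 and 4.5 with Theorem 3.3. If $T>t_0$, use the generator built on $[0,t_0]$ and extend it by zero.

(c) A Gaussian part gives densities. If there is none and $\nu$ is finite, then $L$ is lattice or falls under (b). If there is none and $\nu$ is infinite and purely atomic, the Hartman–Wintner theorem [23, Theorem 27.16] states that each $L_t$ is either absolutely continuous or singular. So (a) or (b) applies. ∎

Processes whose laws have both a singular and an absolutely continuous part are not covered by Theorem 4.3, and we do not classify them. For the usual compound Poisson processes there is a direct argument in the spirit of Godunov [9]. It gives a scalar counterexample with a deterministic starting point.

**Proposition 4.6.** Let $X$ be a compound Poisson process started from $x_0$. Suppose that $\nu$ dominates a positive multiple of Lebesgue measure on some interval. Then there is an admissible scalar generator $f(t,x,y,U)$ for which (1.1) with $g=0$ has no Markovian solution.

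*Proof.* We may take the interval to be $]a-2\eta,a+2\eta[$ with $|a|>2\eta$. Put $x_k=x_0+ka$ and $O_k=\,]x_k-\eta,x_k+\eta[$ for $k\ge1$. The laws of $X_t$, $t>0$, are all equivalent to one measure $m$. Lebesgue measure on each $O_k$ is absolutely continuous with respect to $m$.

Let $v:[1,\infty[\,\to L^2(-\eta,\eta)$ interpolate linearly the orthogonal functions $v(n)(\xi)=\sin(n\pi\xi/\eta)$. This is a closed embedding. By Tietze's theorem there is a continuous $\tau:L^2(-\eta,\eta)\to[1,\infty[$ with $\tau(v(s))=s$.

Take intervals $J_1<J_2<\cdots$ and $\alpha_k=|J_k|/2$. For $x\in O_k$, set
$$F(t,x,y,U)=\alpha_k\kappa_{J_k}(t)\;v\Big(k\vee\tau\Big(\frac{y+U(x_{k+1}+\cdot-x)}{\alpha_{k+1}}\Big)\Big)(x-x_k),$$
and set $F=0$ elsewhere. Then $|F|\le1$, and $f=F-\int U\,d\nu$ is admissible. The BSDE becomes $dY=-F\,dt+\int U\,d\mu$ with $Y_T=0$.

Suppose that $Y=u(X)$ a.e. The process $Y$ is 1-Lipschitz between jumps, and $X$ stays constant on any time interval with positive conditional probability. So, after a modification on a $dt\otimes m$-null set, $u$ is Lipschitz in $t$ and $u(T,\cdot)=0$. Then $Y$ and $u(X)$ are indistinguishable.

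Comparing their jumps gives $U_t(e)=u(t,X_{t-}+e)-u(t,X_{t-})$. Comparing their derivatives between jumps gives
$$-\partial_tu(t,x)=F\big(t,x,u(t,x),u(t,x+\cdot)-u(t,x)\big)\qquad dt\otimes m\text{-a.e.}$$
In particular, $u(\cdot,x)$ is constant before $J_k$ for almost every $x\in O_k$.

With $w_k=u(0,x_k+\cdot)/\alpha_k$, integration over $J_k$ yields $w_k=v(k\vee\tau(w_{k+1}))$. Hence $\tau(w_k)=k\vee\tau(w_{k+1})$. It follows that $\tau(w_1)\ge k$ for every $k$, which is impossible. ∎

### 4.3 A game without Markov equilibria

Assume Hypothesis 2.5, and take $f,M,\rho$ from Proposition 3.4. Choose a continuous $\vartheta$ on $[0,T]$ with $0<\vartheta\le\rho/(2T)$ on $[0,T[$.

Two players choose progressively measurable actions $a^1,a^2$ in $[0,1]$, and the game is stopped at rate $\vartheta(a^1+a^2)$. For $\{i,j\}=\{1,2\}$, player $i$ minimizes
$$\mathcal J_i=\mathbb E\int_0^TD_t\Big(\tfrac12\vartheta(t)(a^i_t)^2+f^i(t,X_t,a_t^j)\Big)dt,\qquad D_t=e^{-\int_0^t\vartheta(a^1+a^2)\,ds}.$$
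Given a continuation cost $y^i$, player $i$ has the dominant action $c(y^i)=(y^i)^+\wedge1$. So the generalized Isaacs condition of [10] holds, with a unique Lipschitz selector.

**Corollary 4.7.** This game has no Nash equilibrium of the form $a^i_t=\phi_i(t,X_t)$ with Borel $\phi_i$. If Hypothesis 2.3 also holds, it has an equilibrium of the form $a^i_t=\phi_i(X_0,t,X_t)$.

*Proof.* Let $h(y)=\min_{a\in[0,1]}(a^2/2-ay)$. Given $a^j$, let $Y^i$ solve the Lipschitz BSDE with terminal value $0$ and generator
$$\vartheta h(y)-\vartheta a^jy+f^i(t,X_t,a^j).$$
Integration by parts gives
$$\mathcal J_i=\mathbb EY_0^i+\mathbb E\int_0^TD_t\,\vartheta(t)\Big(\tfrac12(a^i_t)^2-a^i_tY^i_t-h(Y^i_t)\Big)dt.$$
So the unique best response is $c(Y^i)$. The same computation started at time $t$ identifies $Y^i_t$ with the optimal conditional cost. Hence $0\le Y^i\le\int_0^TM\le1$.

If $a^j$ is a function of $(t,X_t)$, then so is $Y^i$, by Picard iteration. In a Markov equilibrium we therefore have $a^i=Y^i=u^i(t,X_t)$ a.e. The generator of $Y^i$ then differs from $f^i(t,X_t,Y^j_t)$ by at most $3\vartheta/2$. So $u$ satisfies (3.3), a contradiction.

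For the second claim, apply Theorem 3.1-(c) to the system obtained by substituting $a^j=c(y^j)$ in the two generators, and set $a^i=c(Y^i)$. ∎

Earlier games without Markov equilibria have an infinite horizon in discrete time [20], or have finitely many states and actions in continuous time [21]. Here the horizon is finite and the instantaneous game always has a unique equilibrium.

## Appendix

### A Proof of Proposition 2.2

Let $\delta=1/j$. By the Markov property and the Itô isometry,
$$D_ju(s,X_s)h=\mathbb E\Big[\frac1\delta\int_s^{s+\delta}V_rh\,dr\,\Big|\,\mathcal F_s\Big]-\mathbb E\Big[\frac{N_{s+\delta}(h)-N_s(h)}\delta\int_s^{s+\delta}F_r\,dr\,\Big|\,\mathcal F_s\Big].$$
The second term is bounded by $|h|\,\mathbb E[\int_s^{s+\delta}|F_r|^2dr\,|\,\mathcal F_s]^{1/2}$, which tends to zero a.s.

By Lebesgue's differentiation theorem, $\delta^{-1}\int_s^{s+\delta}V_r\,dr\to V_s$ in $H^q$ a.e. These averages are dominated by the Hardy–Littlewood maximal function of $|V|$, which is square integrable. Conditional dominated convergence gives $D_ju(X)\to V$ a.e. ∎

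### B Proofs of the technical results stated in Section 2.3

**B.1 Proof of Lemma 2.6.** By piecewise linear interpolation in $s$, it suffices to treat $G(x,s)=\psi(x)\chi(s)$, with $\psi$ bounded and $\chi$ Lipschitz.

Take a subsequence along which $\chi(\varphi_n)$ converges weak\* in $L^\infty(\pi)$, with limit $\bar\chi$. Both marginals of $Q$ equal $\pi$, so $\chi(\varphi_n(x))-\chi(\varphi_n(x'))$ converges weak\* in $L^\infty(Q)$ to $\bar\chi(x)-\bar\chi(x')$. It also tends to zero in $L^1(Q)$.

Hence $\Delta(\bar\chi)=0$, and $\bar\chi$ is a constant. Along the subsequence, both integrals in the lemma tend to $\bar\chi\int\psi\,d\pi$. ∎

**B.2 Proof of Lemma 2.7.** If $\Delta(\varphi)=0$, then $\varphi(\iota(\zeta))$ is a.s. unchanged when one coordinate is resampled, and hence when finitely many are. It is constant by Kolmogorov's zero–one law. This proves (i).

For (ii), set
$$\tau_n=\sum_{j\ge1}2^{-j}z_{n+j},\qquad r_n=\sum_{j\ge1}2^{-j}R_{n+j},\qquad\theta_n=\frac1T\int_0^TP_t[r_n(t,\cdot)]\,dt.$$
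The variable $\tau_n$ is uniform on $[0,1]$, and $\mathbb E\int_0^T|r_n(t,X_t)-\tau_n|\,dt\to0$. Conditioning on $\mathcal F_0$ gives $\mathbb E|\theta_n(X_0)-\tau_n|\to0$. Finally,
$$\Delta(\theta_n)\le2\,\mathbb E|\theta_n(X_0)-\tau_n|+2^{-n}\to0.\qquad∎$$

**B.3 Proof of Lemma 2.8.** Since $1-\mathcal E_B^{-\Lambda}\varphi=\mathcal E_B^\Lambda(1-\varphi)$, it is enough to show that $S=\mathcal E^\Lambda_B\varphi$ satisfies $\int_A\Delta_t(S_t)\,dt\to0$ as $\Lambda\to\infty$, uniformly in $\varphi$. Here $S_t=S(t,\cdot)$.

Let $m=\pi P_1$. Draw $(x_0,x_0')$ from $Q$. Then draw, independently, $\xi$ and $\xi''$ from $P_1(x_0,\cdot)$, and $\xi'$ from $P_1(x_0',\cdot)$. All three points have law $m$ and lie in the same leaf.

Fix $0<\eta<|A|$, and let $t,t+\eta\in A$. We have $e^{\Lambda S_t}=P_\eta e^{\Lambda S_{t+\eta}}$, so Markov's inequality gives
$$P_\eta\big(x,\{S_{t+\eta}>S_t(x)+r\}\big)\le e^{-\Lambda r}.$$
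Integrating in $r$ and $x$,
$$\int m(dx)\,P_\eta(x,dy)\,\big(S_{t+\eta}(y)-S_t(x)\big)^+\le1/\Lambda.$$

By Hypothesis 2.3, the laws of $(\xi,\xi'')$ and $(\xi',\xi'')$ are absolutely continuous with respect to $m(dx)P_\eta(x,dy)$. Consequently
$$\mathbb E\big(S_{t+\eta}(\xi'')-S_t(\xi)\big)^+\le\epsilon_\eta(\Lambda),\qquad\mathbb E\big(S_{t+\eta}(\xi'')-S_t(\xi')\big)^+\le\epsilon_\eta(\Lambda),$$
where $\epsilon_\eta(\Lambda)$ does not depend on $t$ or $\varphi$, and tends to zero as $\Lambda\to\infty$.

Using $|a|=2a^+-a$ and the triangle inequality, we get
$$\Delta_1(S_t)=\mathbb E|S_t(\xi)-S_t(\xi')|\le4\epsilon_\eta(\Lambda)+2\int(S_t-S_{t+\eta})\,dm.$$
The last term telescopes when integrated in $t$, so
$$\int_A\Delta_1(S_t)\,dt\le4T\epsilon_\eta(\Lambda)+3\eta.$$
Since $\eta$ is arbitrary, the left-hand side tends to zero uniformly in $\varphi$.

By Hypothesis 2.3 again, the measure $1_A\,dt\,Q(P_t\otimes P_t)$ is absolutely continuous with respect to $1_A\,dt\,Q(P_1\otimes P_1)$. The integrands are bounded by $1$, so the same convergence holds with $\Delta_t$ in place of $\Delta_1$. ∎

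## References

[1] E. Bandini, F. Russo. Special weak Dirichlet processes and BSDEs driven by a random measure. *Bernoulli* 24 (2018).

[2] E. Bandini, F. Russo. The identification problem for BSDEs driven by possibly non-quasi-left-continuous random measures. *Stoch. Dyn.* 20 (2020).

[3] G. Barles, R. Buckdahn, É. Pardoux. Backward stochastic differential equations and integral-partial differential equations. *Stochastics Stochastics Rep.* 60 (1997).

[4] A. Barrasso, F. Russo. BSDEs with no driving martingale, Markov processes and associated pseudo partial differential equations. Part II. arXiv:1704.03650.

[5] J.-M. Bony. Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés. *Ann. Inst. Fourier* 19 (1969).

[6] B. Bouchard, N. Touzi. Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations. *Stochastic Process. Appl.* 111 (2004).

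[7] F. Confortola, M. Fuhrman. Backward stochastic differential equations associated to jump Markov processes and applications. *Stochastic Process. Appl.* 124 (2014).

[8] N. El Karoui, S. Peng, M.-C. Quenez. Backward stochastic differential equations in finance. *Math. Finance* 7 (1997).

[9] A. N. Godunov. Peano's theorem in Banach spaces. *Funct. Anal. Appl.* 9 (1975).

[10] S. Hamadène, J.-P. Lepeltier, S. Peng. BSDEs with continuous coefficients and stochastic differential games. *Pitman Res. Notes Math. Ser.* 364 (1997).

[11] S. Hamadène, R. Mu. Existence of Nash equilibrium points for Markovian nonzero-sum stochastic differential games with unbounded coefficients. *Stochastics* 87 (2015).

[12] S. Hamadène, H. Shi, Z. Wu. Multidimensional infinite-horizon Markovian backward stochastic differential equations with continuous coefficients and nonzero-sum differential games. arXiv:2610.37141.

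[13] L. Harrington, A. Kechris, A. Louveau. A Glimm–Effros dichotomy for Borel equivalence relations. *J. Amer. Math. Soc.* 3 (1990).

[14] Z. Hellman, Y. J. Levy. Bayesian games with a continuum of states. *Theor. Econ.* 12 (2017).

[15] Z. Hellman, Y. J. Levy. Measurable selection for purely atomic games. *Econometrica* 87 (2019).

[16] L. Hörmander. Hypoelliptic second order differential equations. *Acta Math.* 119 (1967).

[17] V. Jones, K. Schmidt. Asymptotically invariant sequences and approximate finiteness. *Amer. J. Math.* 109 (1987).

[18] A. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[19] G. Last, M. Penrose. Martingale representation for Poisson processes with applications to minimal variance hedging. *Stochastic Process. Appl.* 121 (2011).

[20] Y. Levy. Discounted stochastic games with no stationary Nash equilibrium: two examples. *Econometrica* 81 (2013). Corrigendum, with A. McLennan, *Econometrica* 83 (2015).

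[21] Y. J. Levy. An update on continuous-time stochastic games of fixed duration. *Dyn. Games Appl.* 11 (2021).

[22] J. Moser. A Harnack inequality for parabolic differential equations. *Comm. Pure Appl. Math.* 17 (1964).

[23] K. Sato. *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press, 1999.

[24] R. S. Simon. Games of incomplete information, ergodic theory, and the measurability of equilibria. *Israel J. Math.* 138 (2003).

[25] K. Slutsky, M. Sodin, A. Wennman. Equivariant Borel liftings in complex analysis and PDE. arXiv:2507.12058.

[26] B. Tsirelson. An example of a stochastic differential equation having no strong solution. *Theory Probab. Appl.* 20 (1975).

[27] H. Xing, G. Žitković. A class of globally solvable Markovian quadratic BSDE systems and applications. *Ann. Probab.* 46 (2018).
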